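\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Zhu's bound on the Shannon capacities of complements of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhu's theorem that the $r_n$th strong power of the complement of the $(2n+1)$-cycle has an independent set of size $2^{r_n}+1$, where $r_n$ counts the partitions of $2(n-1)$ into powers of $2$. The independent set is obtained by evaluating $r_n$ explicit linear forms at the vertices and the center of a cube. We also explain how these forms relate to the recursive constructions of Day and Johnson and of Zhu.
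\end{abstract}
\maketitle

\section{Introduction}
The Shannon capacity of a graph $G$ is $\Theta(G)=\sup_{k\geq1}\alpha(G^{\boxtimes k})^{1/k}$, where $\alpha$ is the independence number and $G^{\boxtimes k}$ is the $k$th strong power \cite{S56}. When $G$ is the complement $\bar C_{2n+1}$ of an odd cycle, an independent set in $G^{\boxtimes k}$ is a collection of words of length $k$ over the vertices of $C_{2n+1}$, any two of which have, in some position, letters that are adjacent in $C_{2n+1}$. The two ends of an edge already give $2^k$ such words, and the difficulty is to find one more. Bohman and Holzman \cite{BH03} did so for $k=2^{n-1}$, which proves that $\Theta(\bar C_{2n+1})>2$. In the other direction, Lov\'asz \cite{L79} showed that $\Theta(\bar C_{2n+1})\leq 1+\sec\frac{\pi}{2n+1}$.

The purpose of this note is to give a simpler proof of the following improvement of the Bohman--Holzman bound.

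\begin{thm}[Zhu \cite{Z24}] \label{thm:main}
For $n\geq1$, write $r_n$ for the number of partitions of $2(n-1)$ into powers of $2$. Then
\[\alpha\bigl(\bar C_{2n+1}^{\boxtimes r_n}\bigr)\geq 2^{r_n}+1,\]
and hence $\Theta(\bar C_{2n+1})\geq(2^{r_n}+1)^{1/r_n}=2+\Omega(2^{-r_n}/r_n)$.
\end{thm}

The sequence $r_n$ begins $1,2,4,6,10,14,20$, and it satisfies $\log_2 r_n\sim\frac12(\log_2 n)^2$ by a theorem of Mahler \cite{M40}.

Our proof has two ingredients. First, the words are the values of \emph{linear} forms at the points of $\{-1,1\}^{r_n}\cup\{0\}$. Comparing two words thus amounts to evaluating the forms at a single vector with entries in $\{-1,0,1\}$. Second, the forms are indexed by the partitions themselves, arranged in a binary tree, so the number $r_n$ appears without any calculation. A position that separates two given words is then found by walking down the tree.

\subsection*{Connection with earlier constructions}
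Erd\H{o}s and Graham \cite{EG75} asked how long the shortest monochromatic odd cycle can be in a $k$-edge-coloring of $K_{2^k+1}$. Day and Johnson \cite{DJ17} proved that this length is unbounded. Their inductive step duplicates all vertices but one and recolors some edges, trading a color class that maps homomorphically to $C_{2m+1}$ for two classes that map to $C_{2m+3}$ and $C_{4m+1}$. Zhu \cite{Z24} independently found an equivalent step, phrased in terms of subsets of the boundary of a box, and used it to prove Theorem~\ref{thm:main}. Luo and Xu \cite{LX26} recently extended the same induction to higher chromatic numbers.

The recursion \eqref{eq:forms} below is this step written in centered coordinates, so the underlying construction belongs to Day and Johnson and to Zhu (see Remark~\ref{rmk:zhu}). Our contribution is the observation that the whole iteration is one linear map on a cube, together with the direct verification that this permits. The proof in \cite{Z24} introduces a class of ``good'' boxes, shows that it is closed under shrinking a side and under expanding one side into two, finds by induction all the side lengths produced by repeated expansion, and sums their multiplicities. None of these steps is needed here.

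Linear constructions of independent sets have a long history, from Shannon's code for the pentagon \cite{S56} to the lattice packings of Buys, Polak, and Zuiddam \cite{BPZ25}. Our tree of partitions is the usual bijective proof of the recurrence for the binary partition function, a recurrence that is also used in \cite{Z24}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}
Fix $n\geq 1$ and put $k=r_n$. All partitions are into powers of $2$. For a partition $\lambda$, we write $|\lambda|$ for the sum of its parts, $\lambda^+$ for the result of appending a part $1$, and $2\lambda$ for the result of doubling every part.

Let $I$ be the set of partitions $\lambda$ with $|\lambda|<n$, including the empty partition $\varnothing$. Doubling and then padding with $1$s is a bijection from $I$ to the partitions of $2(n-1)$, so $|I|=k$.

Grow a binary tree from the root $(1)$ by giving each node $\lambda$ with $|\lambda|<n$ the two children $\lambda^+$ and $2\lambda$. Thus every leaf has $|\lambda|\geq n$. A partition of an integer greater than $1$ has exactly one possible parent: remove a part $1$ if there is one, and halve all parts otherwise. Hence no partition occurs twice, and the internal nodes are exactly the $k-1$ nonempty members of $I$. The tree therefore has $k$ leaves.

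Attach a linear form $f_\lambda\colon\Z^I\to\Z$ to each node by the rules
\begin{equation} \label{eq:forms}
f_{(1)}(x)=x_\varnothing,\qquad
f_{\lambda^+}(x)=f_\lambda(x)+2x_\lambda,\qquad
f_{2\lambda}(x)=2f_\lambda(x)-x_\lambda.
\end{equation}
Note that $f_\lambda$ involves only variables $x_\mu$ with $|\mu|<|\lambda|$. Figure~\ref{fig:tree} shows the case $n=3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[level distance=15mm,
  level 1/.style={sibling distance=62mm},
  level 2/.style={sibling distance=31mm},
  every node/.style={align=center,font=\small}]
\node {$(1)$\\ $a$}
  child {node {$(1,1)$\\ $a+2b$}
    child {node {$(1,1,1)$\\ $a+2b+2c$}}
    child {node {$(2,2)$\\ $2a+4b-c$}}}
  child {node {$(2)$\\ $2a-b$}
    child {node {$(2,1)$\\ $2a-b+2d$}}
    child {node {$(4)$\\ $4a-2b-d$}}};
\end{tikzpicture}
\caption{The tree and its forms for $n=3$, where $a,b,c,d$ stand for $x_\varnothing,x_{(1)},x_{(1,1)},x_{(2)}$.}
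\label{fig:tree}
\end{figure}

\begin{prop} \label{prop:leaf}
Let $x\in\{-1,0,1\}^I$.
\begin{enumerate}
\item[(a)] If $x\neq0$, then some leaf $\lambda$ has $|f_\lambda(x)|=1$.
\item[(b)] If no entry of $x$ is $0$, then some leaf $\lambda$ has $|f_\lambda(x)|=2|\lambda|-1$.
\end{enumerate}
\end{prop}
\begin{proof}
In each part, we find a node with the stated property, and then check that any internal node $\lambda$ with the property passes it to a child. Below, $\varepsilon=\pm1$.

(a) Choose $\mu\in I$ with $x_\mu\neq0$ and $|\mu|$ minimal. If $\mu=\varnothing$, start at the root. Otherwise $f_\mu(x)=0$, so $f_{2\mu}(x)=-x_\mu$ and we start at $2\mu$. Now suppose $f_\lambda(x)=\varepsilon$. If $x_\lambda=\varepsilon$, then $f_{2\lambda}(x)=\varepsilon$. If $x_\lambda\in\{0,-\varepsilon\}$, then $f_{\lambda^+}(x)=\pm\varepsilon$.

(b) Start at the root. Suppose $f_\lambda(x)=\varepsilon(2|\lambda|-1)$. If $x_\lambda=\varepsilon$, then $f_{\lambda^+}(x)=\varepsilon(2|\lambda^+|-1)$. If $x_\lambda=-\varepsilon$, then $f_{2\lambda}(x)=\varepsilon(2|2\lambda|-1)$.
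\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $m\geq n$, take a closed walk $(w_j)_{j\in\Z/(2m+1)\Z}$ in $C_{2n+1}$, obtained by going once around the cycle and then back and forth along an edge. For $t\in\Z$ let $\pi_m(t)=w_j$, where $2j\equiv t\pmod{2m+1}$. Then $\pi_m(s)$ and $\pi_m(t)$ are adjacent in $C_{2n+1}$ whenever $s-t\equiv\pm2\pmod{2m+1}$, and in particular whenever $|s-t|$ is $2$ or $2m-1$.

To each of the $2^k+1$ points $x\in\{-1,1\}^I\cup\{0\}$, assign the word of length $k$
\[W(x)=\bigl(\pi_{|\lambda|}(f_\lambda(x))\bigr)_{\lambda\text{ a leaf}}.\]
Consider two distinct points $x$ and $y$. If both are nonzero, Proposition~\ref{prop:leaf}(a) applied to $(x-y)/2$ gives a leaf $\lambda$ with $|f_\lambda(x)-f_\lambda(y)|=2$. If one is zero, Proposition~\ref{prop:leaf}(b) applied to the other gives a leaf $\lambda$ with $|f_\lambda(x)-f_\lambda(y)|=2|\lambda|-1$. In either case the letters of $W(x)$ and $W(y)$ in position $\lambda$ are adjacent in $C_{2n+1}$. So the $2^k+1$ words are distinct and form an independent set in $\bar C_{2n+1}^{\boxtimes k}$. Finally,
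\[\Theta(\bar C_{2n+1})\geq(2^k+1)^{1/k}=2(1+2^{-k})^{1/k}\geq 2+\frac{2\ln(1+2^{-k})}{k}\geq2+\frac{2^{-k}}{k}.\qedhere\]
\end{proof}

\section{Further Remarks Concerning the Linear Forms}
The remarks in this section place the forms \eqref{eq:forms} in context and are not used in the proof.

\begin{rmk} \label{rmk:zhu}
The expansion in \cite{Z24} replaces a coordinate $u\in\{1,\ldots,2m\}$ by one of the pairs $(u,2u)$ and $(u+2,2u-1)$, which lie in $\{1,\ldots,2m+2\}\times\{1,\ldots,4m\}$. Center each interval $\{1,\ldots,2\ell\}$ by the map $v\mapsto 2v-(2\ell+1)$. If $u$ becomes $t$, then the two pairs become
\[(t+2b,\;2t-b)\qquad\text{for } b=-1\text{ and }b=1,\]
which is the rule in \eqref{eq:forms}. Parts (a) and (b) of Proposition~\ref{prop:leaf} take the place of the pairwise condition and the boundary condition that the induction in \cite{Z24} maintains. Since we pass to the shorter cycle $C_{2n+1}$ only at the very end, the maps $\pi_m$ do not have to respect any boundary.
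\end{rmk}

\begin{rmk}
For $n=2$ the forms at the leaves are $a+2b$ and $2a-b$. Modulo $5$, they send $\{-1,1\}^2\cup\{0\}$ onto $\{(t,2t):t\in\Z/5\Z\}$, which is Shannon's code for the pentagon. The general construction can thus be viewed as this one linear map, applied once at each internal node of the tree.
\end{rmk}

\begin{rmk}
Proposition~\ref{prop:leaf} does not depend on the rule for deciding which nodes are leaves. It holds, with the same proof, for any finite tree grown from $(1)$ in which each internal node $\lambda$ has the children $\lambda^+$ and $2\lambda$, provided that $I$ is taken to consist of $\varnothing$ and the internal nodes. If the leaves are $\lambda_1,\ldots,\lambda_k$, then reducing each $f_{\lambda_i}$ modulo $2|\lambda_i|+1$ gives
\[\alpha\bigl(\bar C_{2|\lambda_1|+1}\boxtimes\cdots\boxtimes\bar C_{2|\lambda_k|+1}\bigr)\geq2^k+1.\]
The complete tree of depth $n-1$ has $2^{n-1}$ leaves, each with $|\lambda|\geq n$, and so recovers the bound of Bohman and Holzman. Theorem~\ref{thm:main} comes from cutting each branch as soon as its sum reaches $n$.
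\end{rmk}

\begin{thebibliography}{99}
\bibitem{BH03} T. Bohman and R. Holzman, \emph{A nontrivial lower bound on the Shannon capacities of the complements of odd cycles}, IEEE Trans. Inform. Theory \textbf{49} (2003), 721--722.

\bibitem{BPZ25} P. Buys, S. Polak, and J. Zuiddam, \emph{A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings}, arXiv:2506.14654 (2025).

\bibitem{DJ17} A. N. Day and J. R. Johnson, \emph{Multicolour Ramsey numbers of odd cycles}, J. Combin. Theory Ser. B \textbf{124} (2017), 56--63.

\bibitem{EG75} P. Erd\H{o}s and R. L. Graham, \emph{On partition theorems for finite graphs}, Infinite and finite sets, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 515--527.

\bibitem{L79} L. Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{LX26} S. Luo and Z. Xu, \emph{Generalized short monochromatic odd cycles}, arXiv:2609.17773 (2026).

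\bibitem{M40} K. Mahler, \emph{On a special functional equation}, J. London Math. Soc. \textbf{15} (1940), 115--123.

\bibitem{S56} C. E. Shannon, \emph{The zero error capacity of a noisy channel}, IRE Trans. Inform. Theory \textbf{2} (1956), 8--19.

\bibitem{Z24} D. G. Zhu, \emph{An improved lower bound on the Shannon capacities of complements of odd cycles}, arXiv:2402.10025 (2024).
\end{thebibliography}
\end{document}
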